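# A short proof of the mean-field limit for Coulomb MMD flows, uniformly in time and temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Ghosal proved that Coulomb particles on the torus, attracted by a $C^4$ target density, stay within mean-square Wasserstein distance $O(N^{-2/d})$ of their mean-field limit, with an extra logarithm when $d=2$. The bound is uniform in time and in the temperature $\tau\ge0$. We give a short proof that needs only Hölder continuous data. Its core is a single two-point maximum principle valid at all temperatures. We use no thermal equilibrium and no separate low- and high-temperature arguments. The required modulated-energy inequalities are also proved in full.

## 1. Introduction

### 1.1 The theorem

Let $d\ge2$ and $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Let $K$ be the mean-zero solution of $-\Delta K=\delta_0-1$. Write $[\,\cdot\,]_\gamma$ for the Hölder seminorm. We fix probability densities $\rho_0$ and $\pi$ such that, for some $\gamma\in(0,1)$ and $0<m\le1\le M$,
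$$m\le\rho_0,\pi\le M,\qquad [\rho_0]_\gamma,\ [\pi]_\gamma\le M. \tag{A}$$
Constants $C$ depend only on $d,\gamma,m,M$, never on $N$, $t$ or $\tau$.

Let $\mathcal X$ be the set of configurations $X=(x_1,\dots,x_N)\in(\mathbb T^d)^N$ of distinct points. Put
$$\mu_X=\frac1N\sum_i\delta_{x_i},\qquad H(X)=\frac1{2N}\sum_{i\ne j}K(x_i-x_j)-\sum_iK*\pi(x_i)+h_N .$$
The constant $h_N$ is chosen so that $H\ge1$, and $H=+\infty$ off $\mathcal X$. The particle system at temperature $\tau\ge0$ is
$$dX_t=-\nabla H(X_t)\,dt+\sqrt{2\tau}\,dB_t,\qquad X_0\sim\rho_0^{\otimes N}, \tag{1}$$
with $X_0$ independent of the Brownian motion $B$. The mean-field equation, with initial value $\rho_0$, is
$$\partial_t\rho=\tau\Delta\rho+\nabla\cdot(\rho v)=\nabla\cdot(\rho u),\qquad v=\nabla K*(\rho-\pi),\quad u=\tau\nabla\log\rho+v. \tag{2}$$
Throughout, $\rho$ is its unique bounded solution (see Section 2).

As in [LG], we treat every entropy solution of the Liouville equation of (1). Let $\operatorname{Ent}$ denote relative entropy, and set
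$$\mathcal G(f)=\int H\,df+\tau\operatorname{Ent}(f\,|\,dX),$$
omitting the last term when $\tau=0$. An *entropy solution* is a weakly continuous curve $(f_t)_{t\ge0}$ of symmetric probability measures on $(\mathbb T^d)^N$, with $f_0=\rho_0^{\otimes N}$, for which some vector field $w$ satisfies:

- **(E1)** $\partial_tf=\nabla\cdot(fw)$ in distributions on $(0,\infty)\times(\mathbb T^d)^N$.
- **(E2)** For a.e. $t$, $f_tw_t=\tau\nabla f_t+f_t\nabla H$ in distributions on $\mathcal X$.
- **(E3)** For a.e. $t$, $\mathcal G(f_t)+\int_0^t\!\int|w_s|^2\,df_s\,ds\le\mathcal G(f_0)$.

For $\tau>0$ this is [LG, Definition 2.6], for the weakly continuous representative, with their flux $J=fw/\tau$. Finally, let
$$e_N=\frac{\log N}{N}\quad(d=2),\qquad e_N=N^{-2/d}\quad(d\ge3).$$

**Theorem 1.** *Assume (A), and let $N\ge2$ and $\tau\ge0$.*

*(a) The system (1) has a unique global solution in $\mathcal X$, and its law is an entropy solution.*

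*(b) Every entropy solution satisfies, for all $t\ge0$,*
$$\int\mathcal W_2(\mu_X,\rho_t)^2\,df_t(X)\le Ce_N .$$

*(c) If $\tau>0$, the $k$-particle marginals of every entropy solution satisfy, for all $t\ge0$ and $1\le k\le N$,*
$$\|f_t^{(k)}-\rho_t^{\otimes k}\|_{L^1}\le C\,(ke_N/\tau)^{1/2}.$$

### 1.2 Previous work

Lee and Ghosal [LG, Theorems 1.1 and 1.2] proved Theorem 1 for $\rho_0,\pi\in C^4$. To my knowledge, theirs is the only earlier proof.

They use the modulated energy of Duerinckx and Serfaty [D, S] and the modulated free energy of Bresch, Jabin and Wang [BJW]. For a constant target and fixed $\tau>0$, the sharp uniform-in-time estimate is due to Chodron de Courcel, Rosenzweig and Serfaty [CRS], with constants that degenerate as $\tau\to0$. Relaxation of (2) at $\tau=0$ was established by Boufadène and Vialard [BV] and by Chizat, Colombo, Colombo and Fernández-Real [CCCF].

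The modulated free energy reduces the theorem to the estimate
$$\int_0^\infty\|\nabla u_t\|_\infty\,dt\le C\qquad\text{for all }\tau\ge0, \tag{3}$$
which is the main difficulty. Its proof in [LG, Section 3 and Appendices C–D] first constructs the thermal equilibrium and bounds four of its derivatives uniformly in $\tau$. Below a threshold temperature, it proves maximum-principle estimates for the recentered density and its first and second derivatives, using an Osgood argument. Above the threshold, it proves a $W^{4,\infty}$ bound by induction and applies Littlewood–Paley interpolation.

### 1.3 What is new

The main contribution is a short proof of (3), in Section 3.

Convexity shows that $u$ decays in $L^2$. By interpolation, it then suffices to *bound* $u$ in $C^{1,\alpha}$ for some $\alpha>0$, however small. We do not need to identify the limit of $\rho_t$. The crude estimate $\|\rho_t-\pi\|_\infty\le C(e^{-\beta t}+\tau^\beta)$ is enough, because it bounds the log-Lipschitz constant of $v$ in a two-point maximum principle:

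- The integrable part $e^{-\beta t}$ is absorbed by letting the Hölder exponent decrease to a positive limit.
- The persistent part $\tau^\beta$ is absorbed by diffusion at scales below $\sqrt\tau$, and by the Coulomb damping at scales above $\sqrt\tau$.

This bounds $\rho$ in $C^\alpha$ at all times and temperatures. One application of Duhamel's formula in a moving frame then controls $\tau\rho$ in $C^{2,\alpha}$. As a by-product, the $C^4$ hypothesis is weakened to (A).

Sections 4–6 give short versions of known arguments. A single heat-kernel splitting yields the energy lower bound, the Wasserstein bound and the commutator estimate. A single computation gives the free-energy inequality for both $\tau=0$ and $\tau>0$.

No result of [LG] is used. That paper also describes the equilibrium and its distance to $\pi$; we neither need nor reprove those results.

## 2. Classical tools

Let $P_h=e^{h\Delta}$, with periodic kernel $p_h$. On periodic functions, $P_h$ is also convolution with the Gaussian on $\mathbb R^d$. For mean-zero $g$, put
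$$\|g\|_{-1}^2=\int g\,K*g=\|\nabla K*g\|_2^2\le\|g\|_2^2 .$$

The kernel $K$ is even and smooth away from $0$. Near $0$ it differs from the Newtonian kernel by a smooth function. We use the classical log-Lipschitz and Schauder estimates: for $r=|x-y|\le\frac12$ and $\alpha\in(0,1)$,
$$\begin{gathered}\|\nabla K*g\|_\infty\le C\|g\|_\infty,\qquad |\nabla K*g(x)-\nabla K*g(y)|\le C\|g\|_\infty\, r\log\tfrac1r,\\ \|\nabla K*g\|_{C^{1,\alpha}}\le C_\alpha\|g\|_{C^\alpha}.\end{gathered} \tag{4}$$

We also use three standard facts about Hölder norms:
$$\|g\|_{C^k}\le C\big(\delta^{-d}\|g\|_2+\delta^\alpha\|g\|_{C^{k,\alpha}}\big)\qquad(k=0,1;\ 0<\delta\le1), \tag{5}$$
$$[g]_\alpha\le C_\alpha\sup_{h>0}h^{(1-\alpha)/2}\|\nabla P_hg\|_\infty\qquad(g\text{ continuous}), \tag{6}$$
$$\|\log g\|_{C^{2,\alpha}}\le C_\alpha\big(1+[\nabla^2g]_\alpha\big)\qquad(m\le g\le M). \tag{7}$$
For (5), write $g=P_{\delta^2}g+(g-P_{\delta^2}g)$. For (6), call the supremum $L$. Then $\|\partial_hP_hg\|_\infty\le CLh^{\alpha/2-1}$, so $\|g-P_hg\|_\infty\le C_\alpha Lh^{\alpha/2}$, and one takes $h=|x-y|^2$. For (7), put $L=1+[\nabla^2g]_\alpha$. Interpolation gives $\|g\|_{C^s}\le C_\alpha L^{s/(2+\alpha)}$ for $0\le s\le2+\alpha$, and every product arising from the chain rule has total order at most $2+\alpha$.

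**The solution of (2).** Let $\tau>0$. By (4) and $\|\nabla P_hg\|_\infty\le Ch^{-1/2}\|g\|_\infty$, the Duhamel map
$$\rho\mapsto P_{\tau t}\rho_0+\int_0^t\nabla\cdot P_{\tau(t-s)}(\rho_sv_s)\,ds$$
is a contraction on a ball in the supremum norm, for a time depending only on $d$, $\tau$ and $M$. Its fixed point has mass one, is continuous, and is Hölder continuous in $(t,x)$ for $t>0$. Linear parabolic Schauder theory then makes it a classical solution, for $t>0$, of
$$\partial_t\rho=\tau\Delta\rho+v\cdot\nabla\rho+\rho(\pi-\rho).$$
With $v$ regarded as given, $m$ is a subsolution and $M$ is a supersolution. Hence
$$m\le\rho\le M,$$
and the construction iterates to give a unique global bounded solution.

At $\tau=0$, equation (2) has a unique bounded weak solution for any bounded probability densities $\rho_0,\pi$, by Yudovich's method [CCCF, Proposition 1.1 and Theorem 1.2]. We use only the uniqueness, to identify a limit.

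## 3. The velocity estimate

**Proposition 2.** *There is $\alpha=\alpha(d,\gamma,m,M)>0$ such that $\|\rho_t\|_{C^\alpha}\le C$ for all $t,\tau\ge0$. Moreover, (3) holds.*

Until the end of Step 5 we assume $\tau>0$. Put $\lambda=1+\tau$ and $q=\log\rho$, so that
$$\partial_tq=\tau\big(\Delta q+|\nabla q|^2\big)+v\cdot\nabla q+\pi-e^q. \tag{8}$$

### Step 1. Decay in $L^2$

For probability densities $\sigma\le M$, let
$$\mathcal F(\sigma)=\tfrac12\|\sigma-\pi\|_{-1}^2+\tau\int\sigma\log\sigma\ \ge0 .$$
The first variation of $\mathcal F$ at $\rho_t$ has gradient $u_t$, and $(z\log z)''\ge1/M$ on $(0,M]$. Therefore
$$\mathcal F(\sigma)-\mathcal F(\rho_t)\ge-\|u_t\|_2\|\sigma-\rho_t\|_{-1}+\frac\lambda{2M}\|\sigma-\rho_t\|_{-1}^2\ge-\frac M{2\lambda}\|u_t\|_2^2 .$$
Put $a=m/(4M)$. The gap $D(t)=\mathcal F(\rho_t)-\inf\mathcal F$ satisfies $D(0)\le C\lambda$ and
$$D'=-\int\rho|u|^2\le-m\|u\|_2^2\le-8a\lambda D .$$
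Thus $(e^{4a\lambda t}D)'\le-\frac m2e^{4a\lambda t}\|u_t\|_2^2$, and so $\int_0^\infty e^{4a\lambda t}\|u_t\|_2^2\,dt\le C\lambda$. By Cauchy–Schwarz,
$$\int_0^\infty e^{a\lambda t}\|u_t\|_2\,dt\le C. \tag{9}$$
Since $\inf\mathcal F\le\mathcal F(\pi)\le\tau\log M$, we also have
$$\|v_t\|_2^2\le2\mathcal F(\rho_t)\le C(e^{-at}+\tau). \tag{10}$$

### Step 2. A crude bound in $L^\infty$

We claim that, for some $\beta\in(0,1)$ independent of $\tau$,
$$\|\rho_t-\pi\|_\infty\le C(e^{-\beta t}+\tau^\beta). \tag{11}$$
This is a positive-temperature analogue of [CCCF, Theorem 1.2(ii)].

There is nothing to prove if $\tau\ge1$, so let $\tau\le1$. By (4), $\|v_t\|_{C^{1/2}}\le C$. Hence (5) gives $\|v_t\|_\infty\le C\|v_t\|_2^{1/(2d+1)}$. With $b=a/(4d+2)<m/2$, estimate (10) yields
$$\tau+\|v_t\|_\infty\le C\varepsilon(t),\qquad \varepsilon(t):=e^{-bt}+\tau^b\le2 .$$

Fix $\delta\in(0,1]$ and let $\psi=P_{\delta^2}\log\pi$. Then
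$$m\le e^\psi\le M,\qquad|e^\psi-\pi|\le C\delta^\gamma,\qquad|\nabla\psi|^2+|\Delta\psi|\le C\delta^{-2}.$$
We show that $|q-\psi|<\eta(t):=C_0\big(\delta^\gamma+\delta^{-2}\varepsilon(t)\big)$ if $C_0$ is large. This holds at $t=0$ once $C_0>\log(M/m)$. At a first point where $\pm(q-\psi)=\eta$, we have $\nabla q=\nabla\psi$ and $\pm\Delta(q-\psi)\le0$. Also $\pm(e^q-e^\psi)\ge m\eta$ there. So (8) gives
$$-b\eta\le\eta'\le\pm\partial_tq\le C\big(\delta^\gamma+\delta^{-2}\varepsilon\big)-m\eta=\Big(\frac C{C_0}-m\Big)\eta .$$
This is impossible when $C_0>2C/m$.

Consequently $\|\rho_t-\pi\|_\infty\le C(\delta^\gamma+\delta^{-2}\varepsilon(t))$ for all $t\ge0$ and $\delta\in(0,1]$. Taking $\delta=(\varepsilon(t)/2)^{1/3}$ proves (11) with $\beta=b\gamma/3$.

### Step 3. A Hölder bound at all temperatures

We use the two-point method, as in [IL, KNV], with a decreasing exponent in the spirit of [BC]. By (4) and (11), there is a constant $\Lambda$ such that
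$$|v_t(x)-v_t(y)|\le\Lambda(e^{-\beta t}+\tau^\beta)\,r\log\tfrac1r\qquad\big(r=|x-y|\le\tfrac12\big).$$
Since $\beta<1$, we can choose $\theta_0\in(0,\gamma/2]$ with
$$\theta_0\,\sup_{z\ge0}\Big(\frac\Lambda{2\beta}z^\beta-2z\Big)<\frac m2. \tag{12}$$
Let $\theta(t)$ solve $\theta'=-\Lambda e^{-\beta t}\theta$ with $\theta(0)=\theta_0$. It decreases to $\alpha:=\theta_0e^{-\Lambda/\beta}>0$. We claim that
$$q_t(x)-q_t(y)\le\omega(t,|x-y|)\quad\text{for all }x,y\in\mathbb R^d,\qquad\omega(t,r):=\frac{2M}m\,r^{\theta(t)}. \tag{13}$$

The inequality holds when $r=0$. It holds when $r\ge\frac12$, since then $\omega\ge M/m\ge\log(M/m)$. It holds at $t=0$, since $[q_0]_\gamma\le M/m$.

Suppose it fails before some time $T$. By periodicity, $q_t(x)-q_t(y)-\omega$ attains a positive maximum on $[0,T]\times\mathbb R^d\times\mathbb R^d$, at a point with $t>0$ and $0<r<\frac12$. With $\mathbf e=(x-y)/r$, at that point
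$$\nabla q(x)=\nabla q(y)=(\partial_r\omega)\,\mathbf e,\qquad \Delta q(x)-\Delta q(y)\le4\,\partial_r^2\omega\le-\frac{2\theta\omega}{r^2}.$$
The bound on the Laplacians follows by adding the second-derivative conditions in the directions $(\mathbf e,-\mathbf e)$ and $(\mathbf e',\mathbf e')$, where $\mathbf e'$ runs through an orthonormal basis of $\mathbf e^\perp$. The last inequality uses $\theta\le\frac12$. Moreover,
$$e^{q(x)}-e^{q(y)}\ge m\omega,\qquad\pi(x)-\pi(y)\le Mr^\gamma\le\frac{m\omega}2,$$
$$\partial_tq(x)-\partial_tq(y)\ge\partial_t\omega=\theta\Lambda e^{-\beta t}\,\omega\log\tfrac1r .$$

Subtract (8) at $y$ from (8) at $x$. The terms $\tau|\nabla q|^2$ cancel. Dividing by $\omega$, we get
$$\theta\Lambda e^{-\beta t}\log\tfrac1r\le-\frac{2\theta\tau}{r^2}+\theta\Lambda(e^{-\beta t}+\tau^\beta)\log\tfrac1r-\frac m2 .$$
The terms containing $e^{-\beta t}$ cancel too. Put $z=\tau/r^2$ and use $\log\frac1r\le r^{-2\beta}/(2\beta)$. What remains is
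$$\frac m2\le\theta\Big(\frac\Lambda{2\beta}z^\beta-2z\Big),$$
which contradicts (12). This proves (13). Together with (4), it gives
$$\|\rho_t\|_{C^\alpha}+\|v_t\|_{C^{1,\alpha}}\le C. \tag{14}$$

### Step 4. The thermal term

We freeze the drift along a characteristic, a device from Schauder theory [KP]. Fix $t>0$ and $x$, and solve $\dot\xi_s=-v_s(\xi_s)$ with $\xi_t=x$. The function $\tilde\rho_s(y)=\rho_s(\xi_s+y)$ satisfies
$$\partial_s\tilde\rho=\tau\Delta\tilde\rho+\nabla\cdot Q,\qquad Q_s(y)=\rho_s(\xi_s+y)\big(v_s(\xi_s+y)-v_s(\xi_s)\big).$$
By (14), $Q_s$ is close to a linear function:
$$|Q_s(y)-\rho_s(\xi_s)\nabla v_s(\xi_s)\,y|\le C|y|^{1+\alpha}\qquad(y\in\mathbb R^d).$$
For $h>0$, Duhamel's formula gives
$$\nabla^3P_h\rho_t(x)=\nabla^3P_{h+\tau t}\,\rho_0(\xi_0)+\int_0^t\big(\nabla^3\,\nabla\cdot P_{h+\tau(t-s)}Q_s\big)(0)\,ds .$$
Third and fourth derivatives of a Gaussian integrate to zero against affine functions. Hence, with $\kappa=(\gamma-\alpha)/2\in(0,1)$,
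$$\begin{aligned}|\nabla^3P_h\rho_t(x)|&\le C(h+\tau t)^{\frac{\gamma-3}2}+C\int_0^t(h+\tau s)^{\frac{\alpha-3}2}\,ds\\&\le Ch^{\frac{\alpha-1}2}\big((\tau t)^{\kappa-1}+\tau^{-1}\big).\end{aligned}$$
By (6), $\tau[\nabla^2\rho_t]_\alpha\le C(1+\tau^\kappa t^{\kappa-1})$. Since $u=\tau\nabla\log\rho+v$, estimates (7) and (14) yield
$$\|u_t\|_{C^{1,\alpha}}\le C\lambda\big(1+(\lambda t)^{\kappa-1}\big). \tag{15}$$

### Step 5. Conclusion

Apply (5) to $u_t$ with $k=1$ and $\delta=e^{-a\lambda t/d}$, and use (15):
$$\|\nabla u_t\|_\infty\le Ce^{a\lambda t}\|u_t\|_2+C\lambda e^{-\alpha a\lambda t/d}\big(1+(\lambda t)^{\kappa-1}\big).$$
The first term has bounded integral by (9). The integral of the second is finite and independent of $\lambda$. This proves (3) for $\tau>0$.

Finally, write $\rho^\tau$ for the solution at temperature $\tau$, and let $\tau\downarrow0$ as in [LG]. The functions $\rho^\tau_t$ are bounded in $C^\alpha$, and $\partial_t\rho^\tau$ is bounded in $H^{-2}$. By Arzelà–Ascoli, a subsequence converges locally uniformly on $[0,\infty)\times\mathbb T^d$. The limit is a bounded weak solution of (2) with $\tau=0$, so it equals $\rho^0$. Thus $\rho^0$ is continuous, lies between $m$ and $M$, and satisfies (14).

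For each $t$, $u^\tau_t\to u^0_t$ in distributions, so $\|\nabla u_t^0\|_\infty\le\liminf\|\nabla u_t^\tau\|_\infty$. Fatou's lemma gives (3) at $\tau=0$. ∎

## 4. The modulated energy

Let $X\in\mathcal X$, and let $\rho$ be a probability density with $m\le\rho\le M$. Put $\nu=\mu_X-\rho$. For a $C^1$ vector field $u$, define
$$F=\iint_{x\ne y}K(x-y)\,d\nu(x)\,d\nu(y),\qquad\Gamma[u]=\iint_{x\ne y}\big(u(x)-u(y)\big)\cdot\nabla K(x-y)\,d\nu(x)\,d\nu(y).$$

The following estimates are known [CRS, RS, LG]. Our proof combines heat smoothing [GZ, St], truncation of the kernel by scales [HRS], and the stress-tensor identity [S].

**Lemma 3.** *There is a constant $C_1$ such that $S:=F+C_1e_N$ is positive and*
$$\mathcal W_2(\mu_X,\rho)^2\le CS,\qquad|\Gamma[u]|\le C\|\nabla u\|_\infty\,S .$$

**Proof.** Since $K=\int_0^\infty(p_h-1)\,dh$, for $s>0$ we have
$$K=P_{2s}K+k_s-2s,\qquad k_s:=\int_0^{2s}p_h\,dh\ge0,\qquad\int k_s=2s .$$
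Let $I_s=N^{-2}\sum_{i\ne j}k_s(x_i-x_j)\ge0$. Expanding $F$ gives
$$F=\|P_s\nu\|_{-1}^2+I_s-\frac{P_{2s}K(0)}N-2\int k_s*\rho\,d\mu_X+\int\rho\,k_s*\rho+\frac{2s}N .$$
For $N^{-2/d}\le s\le2N^{-2/d}$, the two subtracted terms are at most $Ce_N$. Indeed, $k_s*\rho\le2Ms$ and
$$P_{2s}K(0)\le C+C\int_{N^{-2/d}}^1h^{-d/2}\,dh\le CNe_N .$$
From now on let $s=N^{-2/d}$ and $E=\nabla K*P_s\nu$. Then $\|E\|_2=\|P_s\nu\|_{-1}$ and $\nabla\cdot E=-P_s\nu$. Using the expansion at $s$ and at $2s$, we can choose $C_1$ so that
$$\max\{\|E\|_2^2,\ I_{2s},\ s\}\le S. \tag{16}$$

*The Wasserstein bound.* The segment $(1-z)P_s\rho+zP_s\mu_X$, $0\le z\le1$, has density at least $(1-z)m$ and solves the continuity equation with flux $E$. By the Benamou–Brenier formula, its $\mathcal W_2$-length is at most
$$\|E\|_2\int_0^1\big((1-z)m\big)^{-1/2}dz=2m^{-1/2}\|E\|_2 .$$
This is Peyre's inequality [P]. Also, $\mathcal W_2(\sigma,P_s\sigma)^2\le2ds$ for every probability measure $\sigma$. The triangle inequality and (16) give the claim.

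*The commutator bound.* Normalize $\|\nabla u\|_\infty\le1$. With $|z|$ the distance to $0$ in the torus, summing Gaussians gives
$$|z|\,|\nabla p_h(z)|\le Cp_{2h}(z),\qquad|z|\,p_h(z)\le C\sqrt h\,p_{2h}(z). \tag{17}$$
The first inequality implies $|z||\nabla k_s(z)|\le Ck_{2s}(z)$. So the contribution of $k_s$ to $\Gamma[u]$ is at most, in absolute value,
$$C\iint_{x\ne y}k_{2s}(x-y)\,d(\mu_X+\rho)^{\otimes2}\le C(I_{2s}+s)\le CS .$$

For the smooth kernel $P_{2s}K$ the diagonal contributes nothing. By symmetry, this kernel contributes
$$2\int u\cdot P_sE\,d\nu=2\int E\cdot P_s(u\nu)=-2\int(u\cdot E)\,\nabla\cdot E+2\int E\cdot R,$$
where $R=P_s(u\nu)-uP_s\nu$. Since $E$ is a gradient,
$$-\int(u\cdot E)\,\nabla\cdot E=\int\nabla u:\big(E\otimes E-\tfrac12|E|^2\,\mathrm{Id}\big),$$
which is at most $C\|E\|_2^2$ in absolute value. The second inequality in (17) gives
$$|R|\le C\sqrt s\,P_{2s}(\mu_X+\rho)=C\sqrt s\,\big(2P_{2s}\rho-\nabla\cdot P_sE\big).$$
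Hence $\|R\|_2\le C(\sqrt s+\|E\|_2)$, and (16) finishes the proof. ∎

## 5. Proof of Theorem 1(b) and (c)

This is the modulated free-energy computation of [BJW], arranged to cover every $\tau\ge0$. Evaluate $F$, $S$ and $\Gamma$ with $\rho_t$ and $u_t$, and set
$$\Phi_t(X):=H+\tau\log\rho_t^{\otimes N}-\frac N2F=\sum_i\big(\tau\log\rho_t+K*(\rho_t-\pi)\big)(x_i)-\frac N2\int\rho_t\,K*\rho_t+h_N .$$
The singular terms have cancelled. The function $\Phi$ is continuous on $[0,\infty)\times(\mathbb T^d)^N$ and is $C^1$ for $t>0$. At $\tau=0$ this holds because the flux $\rho u$ is continuous and $\nabla K\in L^1$. Define
$$Y(t):=\frac\tau N\operatorname{Ent}(f_t\,|\,\rho_t^{\otimes N})+\frac12\int S\,df_t=\frac1N\Big(\mathcal G(f_t)-\int\Phi_t\,df_t\Big)+\frac{C_1e_N}2 .$$

**A pointwise identity.** Let $U=(u(x_i))_{i\le N}$ and $V=(v(x_i))_{i\le N}$, so that $\nabla\Phi=U$. Put
$$Z=\sum_i\big(K*\nabla\cdot(\rho u)\big)(x_i)+N\int\rho\,u\cdot\nabla K*\rho .$$
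From $\partial_t\rho=\nabla\cdot(\rho u)$ and $\tau\nabla\log\rho=u-v$, we get
$$\partial_t\Phi=\tau\nabla\cdot U+U\cdot(U-V)+Z .$$
Expanding $\nu\otimes\nu$ and using that $\nabla K$ is odd, we get
$$\tfrac N2\Gamma=U\cdot(\nabla H-V)+Z .$$
Therefore, on $\mathcal X$,
$$\partial_t\Phi=|U|^2-\big(U\cdot\nabla H-\tau\nabla\cdot U\big)+\tfrac N2\Gamma. \tag{18}$$

**Integration by parts.** Symmetrize the pair terms in $U\cdot\nabla H$ and use $|z||\nabla K(z)|\le C(1+K(z)-\inf K)$. This gives $|U\cdot\nabla H|\le C_N\|u_t\|_{C^1}H$, with $C_N$ depending on $N$. By (E3), $\int H\,df_t\le\mathcal G(f_0)<\infty$ for a.e. $t$. For such $t$, $f_t(\mathcal X)=1$ and $U\cdot\nabla H\in L^1(f_t)$.

Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Test (E2) with $\chi(H/n)U$, which belongs to $C^1_c(\mathcal X)$. The term in which $\chi$ is differentiated is at most $C\tau n^{-1}\int|U\cdot\nabla H|\,df_t$. Letting $n\to\infty$ gives, for a.e. $t$,
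$$\int w\cdot U\,df_t=\int\big(U\cdot\nabla H-\tau\nabla\cdot U\big)\,df_t. \tag{19}$$

**Grönwall's inequality.** The function $t\mapsto\int\Phi_t\,df_t$ is continuous on $[0,\infty)$. By (E1) it is locally absolutely continuous on $(0,\infty)$. By (18) and (19), its derivative is
$$\int(\partial_t\Phi-w\cdot U)\,df_t=\int\Big(|U-w|^2-|w|^2+\tfrac N2\Gamma\Big)\,df_t .$$
Drop $|U-w|^2$, integrate in time, and subtract from (E3). The terms $|w|^2$ cancel. By Lemma 3, for a.e. $t$,
$$Y(t)\le Y(0)+\frac12\int_0^t\!\!\int|\Gamma|\,df_s\,ds\le Y(0)+C\int_0^t\|\nabla u_s\|_\infty\,Y(s)\,ds .$$
The function $Y$ is nonnegative, and it is locally essentially bounded by (E3). At $t=0$ the relative entropy vanishes, and independence gives
$$\int F\,df_0=-\frac1N\int\rho_0\,K*\rho_0\le0 .$$
So $Y(0)\le Ce_N$. Grönwall's inequality and (3) yield $Y(t)\le Ce_N$ for a.e. $t$.

By Lemma 3, for a.e. $t$,
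$$\int\mathcal W_2(\mu_X,\rho_t)^2\,df_t+\frac\tau N\operatorname{Ent}(f_t\,|\,\rho_t^{\otimes N})\le Ce_N .$$
The first term is continuous in $t$ and the second is lower semicontinuous, so the bound holds for every $t$. This proves (b).

For $\tau>0$, Pinsker's inequality and the standard marginal entropy inequality for symmetric laws give
$$\|f_t^{(k)}-\rho_t^{\otimes k}\|_{L^1}^2\le2\operatorname{Ent}(f_t^{(k)}\,|\,\rho_t^{\otimes k})\le\frac{2k}N\operatorname{Ent}(f_t\,|\,\rho_t^{\otimes N})\le\frac{Cke_N}\tau .$$
This proves (c). ∎

## 6. Proof of Theorem 1(a)

We use the usual stopping and approximation argument; compare [LG, Appendices A–B]. By (4), $H\in C^{2,\gamma}_{\rm loc}(\mathcal X)$. Its sublevel sets are compact in $\mathcal X$. So (1) has a unique solution up to each time $T_n=\inf\{t:H(X_t)\ge n\}$.

On $\mathcal X$ we have $\Delta H=\sum_i\pi(x_i)-1\le NM$. Itô's formula therefore gives
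$$n\,\mathbb P(T_n\le T)\le\mathbb E\,H(X_{T\wedge T_n})\le\mathbb E\,H(X_0)+\tau NMT<\infty. \tag{20}$$
Hence the solution is global and stays in $\mathcal X$. Its law $f_t$ is symmetric and weakly continuous in $t$.

If $\tau=0$, conditions (E1)–(E3) hold with $w=\nabla H$, by the chain rule.

Let $\tau>0$ and $H_n=\int_0^H\chi(z/n)\,dz$. Then $H_n\in C^{2,\gamma}((\mathbb T^d)^N)$, $0\le H_n\le H$, and $H_n=H$ on $\{H\le n\}$. Replace $H$ by $H_n$ in (1). The resulting diffusion has a positive density $f^n$, which solves its Fokker–Planck equation classically for $t>0$. With $w^n=\nabla(\tau\log f^n+H_n)$, it satisfies (E1) and (E2) for $H_n$. Differentiating its free energy gives
$$\int f^n_t(\tau\log f^n_t+H_n)+\int_0^t\!\!\int|w^n|^2f^n\le\mathcal G(f_0). \tag{21}$$

The two diffusions agree until $T_n$. By (20), $f^n_t\to f_t$ in total variation, locally uniformly in $t$. So $f_t$ has a density, and $\sqrt{f^n}\to\sqrt f$ in $L^2_{\rm loc}$ of space-time.

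The first integral in (21) is nonnegative, so a subsequence of $\sqrt{f^n}\,w^n$ converges weakly in $L^2$ to some $\zeta$. Put $w=\zeta/\sqrt f$ on $\{f>0\}$ and $w=0$ elsewhere. Then $f^nw^n\to fw$ in distributions, which gives (E1). It also gives (E2), since $H_n=H$ on any compact subset of $\mathcal X$ for large $n$. Finally, (E3) follows from (21), by Fatou's lemma for the first term and weak lower semicontinuity of the $L^2$ norm for the second. ∎
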